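# The fate of the chiral critical endpoint at arbitrary momentum anisotropy in the quark-meson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 2+1 flavor quark-meson model with an arbitrary ellipsoidal deformation of the quark momentum distribution, keeping all orders in the anisotropy. Calculations at weak anisotropy have led to the conjecture that the chiral critical endpoint (CEP) disappears when the anisotropy parameter $\xi$ is large enough. We prove this conjecture in the mean-field model and find the sharp threshold, $\xi_c=2.116\pm0.002$. For $\xi<\xi_c$ there is a first-order transition at low temperature. For $\xi>\xi_c$ there is no phase transition at any temperature or chemical potential, in either the light or the strange sector. The CEP leaves the phase diagram through the $T=0$ axis at $\mu\simeq361$ MeV, with $T_{\rm CEP}\simeq70\,{\rm MeV}\sqrt{\xi_c-\xi}$. We also prove that neither condensate can decrease as $\xi$ grows. If the deformation is instead inserted in the gap equation of kinetic theory, the CEP still disappears, at a value of $\xi$ between 4 and 16.

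## I. INTRODUCTION

The chiral transition of quantum chromodynamics is a crossover at vanishing quark chemical potential $\mu$ [1]. Many effective models predict that it becomes first order at large $\mu$, so that the phase diagram contains a critical endpoint (CEP) [2,3]. In heavy-ion collisions the CEP is sought in matter that expands rapidly along the beam axis, and whose momentum distribution is therefore anisotropic. This is usually described by the spheroidal ansatz of Romatschke and Strickland [4], with one parameter $\xi$, or by its ellipsoidal extension [5].

Zhang and Zhang [6] introduced this ansatz into the 2+1 flavor quark-meson model, with the distribution expanded to first order in $\xi$. They found numerically that the CEP moves from $(T,\mu)=(100,174)$ MeV to $(79,270)$ MeV as $\xi$ goes from $-0.4$ to $0.4$. By analogy with finite-volume effects, they suggested that it may disappear at larger $\xi$. They left ellipsoidal deformations for future work.

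The same drift was later found in the two-flavor Nambu–Jona-Lasinio (NJL) model, again at linear order [7]. He and Shao [8] kept the unexpanded deformation in the Polyakov-loop NJL model and computed phase diagrams for $\xi=0,\pm0.4$. Singh and Kumar [9] treated the Polyakov chiral SU(3) model at linear order. In isotropic matter, a heavy sigma meson is known numerically to remove the CEP [3,10]. To our knowledge, it has not been established whether anisotropy removes it, or at what value of $\xi$.

In this work we answer both questions for the model of Ref. [6]. A zero-temperature calculation gives a candidate for the threshold. The main task is to exclude a transition everywhere else in the $(\mu,T)$ plane. Heating stiffens the light sector, but it also excites strange quarks, which soften the potential through the anomaly coupling. We prove that the second effect cannot bring the transition back. No numerical scan of the phase diagram is involved, and all numbers below are evaluations of elementary expressions.

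Section II fixes the model and notation. Section III gives the thermodynamic potential at arbitrary anisotropy. Section IV contains the results and their proofs, and Sec. V summarizes them.

## II. THE QUARK-MESON MODEL

As in Ref. [6], we use the mean-field approximation with homogeneous condensates, no fermionic vacuum term, and a common chemical potential $\mu\ge0$. The isotropic potential is $U+\Omega^0_{q\bar q}$, where [3,11]

$$
U=-h_x\sigma_x-h_y\sigma_y+\frac{m_0^2}{2}(\sigma_x^2+\sigma_y^2)-\frac{c\,\sigma_x^2\sigma_y}{2\sqrt2}+\frac{\lambda_1}{4}(\sigma_x^2+\sigma_y^2)^2+\frac{\lambda_2}{8}(\sigma_x^4+2\sigma_y^4),\tag{1}
$$

$$
\Omega^0_{q\bar q}=6T\sum_{f=u,d,s}\int\frac{d^3p}{(2\pi)^3}\left[\ln(1-f_{q,f})+\ln(1-f_{\bar q,f})\right].\tag{2}
$$

The Fermi distributions contain the masses $m_l=g\sigma_x/2$ and $m_s=g\sigma_y/\sqrt2$. The parameters are those of Ref. [3]: $g=6.5$, $m_0=342.52$ MeV, $h_x=(120.73\ {\rm MeV})^3$, $h_y=(336.41\ {\rm MeV})^3$, $\lambda_1=1.4$, $\lambda_2=46.48$ and $c=4807.84$ MeV. (Reference [6] prints 342.252 and 46.68 for $m_0$ and $\lambda_2$. The values used here reproduce the vacuum condensates quoted there.)

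We write $x=\sigma_x/(100\ {\rm MeV})$, $y=\sigma_y/(100\ {\rm MeV})$, $u=x^2$ and $v=y^2$, and measure potentials in units of $(100\ {\rm MeV})^4$. Quark energies, $T$ and $\mu$ are measured in units of 325 MeV, so that $m_l=x$ and $m_s=\sqrt2y$. Because $h_x,h_y,c>0$, every global minimum has $x,y>0$, and we work in this quadrant.

The first derivatives of $U$ are

$$
\begin{aligned}
P&\equiv-\partial_uU=a/x+2by-M-12.32u-0.7y^2,\\
Q&\equiv-\partial_vU=(d+bu)/y-M-0.7u-23.94y^2,
\end{aligned}\tag{3}
$$

with $a=0.879864$, $b=8.499141$, $d=19.036044$ and $M=5.865998$. Their difference,

$$
P-Q=\frac ax-\frac dy+(2y^2-u)\left(\frac by+11.62\right),\tag{4}
$$

decreases with $x$ and increases with $y$. With $\beta=b-0.7y$ and $\varepsilon=(d+bu)/2$, the second derivatives are

$$
A\equiv\partial_u^2U=12.32+\frac a{2x^3},\qquad B\equiv-\partial_u\partial_vU=\frac\beta y,\qquad C\equiv\partial_v^2U=23.94+\frac\varepsilon{y^3}.\tag{5}
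$$

The curve $Q=0$ is $y=y_0(x)$, the positive root of

$$
23.94y_0^3+(M+0.7u)y_0=d+bu.\tag{6}
$$

Let $P_0=P(x,y_0)$ and $N=71.82y_0^2+M+0.7u$, and let a prime denote $d/du$ along this curve. There

$$
y_0'=\frac\beta N,\qquad W\equiv\frac{B^2}C=\frac{2\beta^2}N,\qquad D\equiv-P_0'=A-W.\tag{7}
$$

Thus $y_0$ increases, while $W$ and $P_0$ decrease. The only zero of $P_0$ is the vacuum, $x_v\simeq0.924$. For $0<x\le x_v$ one has $0.838<y_0<0.945$ and $1.7<W<2.23$.

## III. THERMODYNAMIC POTENTIAL AT ARBITRARY ANISOTROPY

Following the prescription of Ref. [6], but without expanding, we replace the distributions in Eq. (2) by

$$
f_{\rm aniso}=\left\{\exp\left[\left(\sqrt{\mathbf p\cdot(1+\Xi)\mathbf p+m_f^2}\mp\mu\right)/T\right]+1\right\}^{-1}.\tag{8}
$$

Here $1+\Xi$ is any symmetric positive definite matrix. We define $1+\xi=\det(1+\Xi)$, which agrees with the usual parameter in the spheroidal case $\Xi=\xi\,\mathbf n\mathbf n^{T}$. Changing variables to $(1+\Xi)^{1/2}\mathbf p$ gives

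$$
\Omega=U+\kappa\,\Omega^0_{q\bar q},\qquad\kappa=(1+\xi)^{-1/2}.\tag{9}
$$

This Jacobian is familiar from the particle density in anisotropic hydrodynamics [5]. All ellipsoids with the same $\xi$ therefore have the same phase diagram. At first order, $\kappa\simeq1-\xi/2$ reproduces the potential of Ref. [6].

We use the standard representation of a thermal Fermi gas as an average over filled Fermi seas [12]. Let $\langle\cdots\rangle$ denote the average over $E\ge0$ with the probability density

$$
w(E)=-\frac{d(f_q+f_{\bar q})}{dE}=\frac1{4T}\left[{\rm sech}^2\frac{E-\mu}{2T}+{\rm sech}^2\frac{E+\mu}{2T}\right].\tag{10}
$$

At $T=0$ it is concentrated at $E=\mu$. For $E>m$ and $p=\sqrt{E^2-m^2}$, define

$$
\theta(E;m)={\rm arccosh}\frac Em,\qquad j(E;m)=2\int_m^Ep\,dE=m^2S(\theta),\qquad S(\theta)=\sinh\theta\cosh\theta-\theta,\tag{11}
$$

and set $\theta=j=0$ for $E\le m$. Then $\partial j/\partial m^2=-\theta$, and $S$ is increasing and convex.

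An integration by parts shows that each flavor contributes $\gamma\kappa\langle j\rangle/2$ to $\partial\Omega/\partial m_f^2$, where $\gamma=3g^4/(32\pi^2)=16.95606$. The gap equations are therefore

$$
P=\gamma\kappa\langle j(E;m_l)\rangle,\qquad Q=\gamma\kappa\langle j(E;m_s)\rangle.\tag{12}
$$

Every solution has $P,Q\ge0$, and hence $y\le y_0(x)$, $P\le P_0(x)$ and $x\le x_v$.

With $K_{l,s}=\kappa\langle\theta(E;m_{l,s})\rangle$, the Hessian of $\Omega$ in $(u,v)$ has diagonal entries $A-\gamma K_l$ and $C-2\gamma K_s$, and off-diagonal entry $-B$. It is positive definite exactly when $C>2\gamma K_s$ and

$$
\Sigma\equiv A-\gamma K_l-\frac{B^2}{C-2\gamma K_s}>0.\tag{13}
$$

## IV. RESULTS AND DISCUSSIONS

### A. Chiral condensates

Reference [6] observed that anisotropy delays chiral restoration. This holds in general: *at any $T>0$ and $\mu$, both condensates are nondecreasing functions of $\xi$.*

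We use Topkis's comparison argument [13]. Let $X_1$ and $X_2$ be global minima in the $(u,v)$ plane for $\kappa_1<\kappa_2$. Let $X_+$ and $X_-$ be their componentwise maximum and minimum. Since $\partial_u\partial_v\Omega=-B<0$ for $y<0.945$,

$$
0\le\Omega_{\kappa_1}(X_+)-\Omega_{\kappa_1}(X_1)\le\Omega_{\kappa_1}(X_2)-\Omega_{\kappa_1}(X_-).
$$

The function $\Omega^0_{q\bar q}$ increases strictly with $u$ and $v$. If $X_-\ne X_2$, it follows that $\Omega_{\kappa_2}(X_2)>\Omega_{\kappa_2}(X_-)$, which is impossible. Hence $X_2\le X_1$ in both components.

### B. The critical anisotropy

For $0<x<x_v$, define

$$
\gamma\kappa uS(\theta_0)=P_0,\qquad E_0=x\cosh\theta_0,\qquad p_0=x\sinh\theta_0,\qquad G(x,\kappa)=D-\gamma\kappa\theta_0.\tag{14}
$$

If $E_0<\sqrt2y_0$, then $(x,y_0)$ solves the gap equations at $T=0$ and $\mu=E_0$, and this solution has $\Sigma=G$.

The function $G$ decreases with $\kappa$, because

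$$
\partial_\kappa G=-\gamma\lambda(\theta_0),\qquad\lambda(\theta)\equiv\theta-\frac{S(\theta)}{2\sinh^2\theta}\ge\frac{2\theta}3.\tag{15}
$$

The inequality follows from $S=2\int_0^\theta\sinh^2$ and the convexity of $\sinh$. Also, $d\lambda/d\theta=S\cosh\theta/\sinh^3\theta>0$. The zero of $G$ is at

$$
\kappa_*(x)=\frac D{\gamma\theta_*},\qquad\text{where}\qquad\frac{\sinh2\theta_*}{2\theta_*}=1+\frac{P_0}{uD}.\tag{16}
$$

Our main result is the following.

**Theorem.** *Let $\kappa_c=\min_x\kappa_*(x)$ and $\xi_c=\kappa_c^{-2}-1$. Then $\xi_c=2.116\pm0.002$, and the following statements hold for every ellipsoidal deformation.*

*(i) If $\xi\ge\xi_c$, the gap equations have exactly one solution for every $T>0$ and every $\mu$, and it is analytic in $T$ and $\mu$. If $\xi>\xi_c$, the solution is unique and nondegenerate at $T=0$ as well.*

*(ii) If $-1<\xi<\xi_c$, there is a first-order transition at $T=0$ and at every sufficiently small $T$.*

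*(iii) For $\xi$ slightly below $\xi_c$ there is exactly one CEP. To leading order in $\xi_c-\xi$,*

$$
T_{\rm CEP}\simeq70\ {\rm MeV}\sqrt{\xi_c-\xi},\qquad\mu_{\rm CEP}\simeq[361-47(\xi_c-\xi)]\ {\rm MeV}.\tag{17}
$$

The expansion of Eq. (9) in $\xi$ has radius of convergence 1, so the threshold lies outside its range. We locate $\kappa_c$ here and prove (i)–(iii) in the next two subsections.

*Convexity.* We show that $G$ is jointly convex in $z=x^{-3}$ and $\kappa$, with $\partial_z^2G>0$. For any function $F(u)$, the sign of $d^2F/dz^2$ is that of $\mathcal DF\equiv2uF''+5F'$.

First consider $W$. From Eq. (7),

$$
L\equiv-\frac{W'}W=\frac{1.4+N'}N=\frac{2.1}N+\frac{143.64\,y_0\beta}{N^2}.
$$

Since $N>56$ and $y_0\beta<7.5$, we have $0<L<0.4$. Since $N^2L$ increases, $L'/L\ge-2N'/N\ge-2L$. Therefore

$$
\mathcal DW=W'(5-2uL+2uL'/L)\le W'(5-6uL)<0.
$$

Next write $P_0/u=az-12.32+R/u$, where $R=2by_0-0.7y_0^2-M>7.8$ and $R'=W$. Then

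$$
\mathcal D(R/u)=2W'+(uW-R)/u^2<0.
$$

So $D=12.32+az/2-W$ is strictly convex in $z$, and $P_0/u$ is concave. Finally, $\kappa S^{-1}(X/\kappa)$ is jointly concave in $(X,\kappa)$ and increasing in $X$. Taking $X=P_0/(\gamma u)$ proves the claim.

It follows that $\kappa_*$ is convex in $z$, since its epigraph is the set $G\le0$. Its minimizer $x_c$ is unique.

**TABLE I.** Values of Eq. (16).

| $x$ | $y_0$ | $P_0$ | $D$ | $\theta_*$ | $\kappa_*$ |
|---|---|---|---|---|---|
| 0.490 | 0.871034 | 7.24660 | 14.00255 | 1.457565 | 0.566571 |
| 0.493 | 0.871418 | 7.20540 | 13.93655 | 1.450778 | 0.566538 |
| 0.500 | 0.872322 | 7.10904 | 13.78882 | 1.434873 | 0.566746 |

Table I shows that $0.49<x_c<0.5$. A convex function lies above the extensions of its chords, so the table also gives

$$
0.5664<\kappa_c<\bar\kappa\equiv0.5666.\tag{18}
$$

This is the stated range for $\xi_c$. We denote the values of $\theta_0$, $E_0$, $p_0$ and $\lambda$ at $(x_c,\kappa_c)$ by $\theta_c\simeq1.45$, $\mu_c\simeq1.1095$, $p_c\simeq0.994$ and $\lambda_c\simeq1.07$.

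*Two bounds for $\kappa\le\kappa_c$.* Put $\Delta=\kappa_c-\kappa\ge0$. The convex function $G$ lies above its tangent plane at $(x_c,\kappa_c)$, where $G=\partial_zG=0$. Since $x_c<0.5$, we have $\theta_c>1.4348$ and $\gamma\lambda_c>17.9$. Hence

$$
G(x,\kappa)\ge17.9\,\Delta.\tag{19}
$$

Differentiating $\gamma\kappa j(E_0;x)=P_0$ gives $2\gamma\kappa p_0E_0'=-G\le0$. Moreover, $j/E^2$ increases with $E$. Together these give

$$
E_0(x,\kappa)\le E_0(x_1,\bar\kappa)\sqrt{\bar\kappa/\kappa}\qquad\text{for }x\ge x_1.\tag{20}
$$

**TABLE II.** Values of Eq. (14) at $\kappa=\bar\kappa$, where $\gamma\bar\kappa=9.6073$.

| $x$ | $y_0$ | $P_0$ | $D$ | $\theta_0$ | $E_0$ | $G$ |
|---|---|---|---|---|---|---|
| 0.34 | 0.85450 | 9.3116 | 21.375 | 1.85664 | 1.1149 | 3.537 |
| 0.39 | 0.85941 | 8.6077 | 17.623 | 1.70764 | 1.1110 | 1.217 |
| 0.45 | 0.86611 | 7.7917 | 15.067 | 1.55166 | 1.1095 | 0.160 |
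| 0.70 | 0.90248 | 4.1247 | 11.689 | 1.02207 | 1.0986 | 1.870 |

By convexity and Eq. (15), each value of $G$ in Table II is a lower bound for all $\kappa\le\bar\kappa$ and all $x$ farther from $x_c$ on the same side.

### C. Absence of a phase transition above the threshold

**Lemma.** *For $\kappa\le\kappa_c$, every solution of Eq. (12) has a positive definite Hessian, except the solution $(x_c,y_0(x_c))$ at $\kappa=\kappa_c$, $T=0$, $\mu=\mu_c$.*

The vacuum is stable, so let $x<x_v$. Define $E_1\ge x$ by $\gamma\kappa j(E_1;x)=P$, with corresponding $\theta_1$ and $p_1$. This is the filled Fermi sea with the same light scalar density as the given state. Jensen's inequality gives

$$
K_l\le\kappa\theta_1\le\kappa\theta_0,\qquad\mu\le E_1\le E_0.\tag{21}
$$

The first chain uses that $\theta$ is a concave function of $j$. For the second, unfold Eq. (10) into a distribution on the real line with mean $\mu$, and use that $j(|E|;x)$ is convex. Equation (21) holds for any $\kappa$.

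*Step 1: a global bound.* The tangent to $S$ at $\sinh^2\theta=2$ gives $\theta\le0.821+S(\theta)/4$. With the strange gap equation, $2\gamma K_s\le15.78+Q/(4y^2)$ for $\kappa\le\bar\kappa$. Equations (3) and (5) then yield

$$
y^2(C-2\gamma K_s)\ge14.1y^2+4.75/y+1.46>14.3.
$$

So $C>2\gamma K_s$, and the last term of Eq. (13) is smaller than $b^2/14.3<5.1$. By Eq. (21) and $W>1.7$,

$$
\Sigma>G-3.4.\tag{22}
$$

From now on suppose that $\Sigma\le0$. Table II gives $x>0.34$, Eq. (19) gives $\kappa>0.376$, and Eq. (20) gives $p_0^2<1.9$.

*Step 2: the strange sector.* We first exclude $m_s\le m_l$. Since $j(E;m_s)\le E^2\le2j(E;x)+2u$, the gap equations imply $Q\le2P+19.3u$. But $\sqrt2y\le x$ would give $y<0.66$ and

$$
Q-2P-19.3u\ge(d-\sqrt2a)/y+M-2by-13.3y^2>0.
$$

Hence $m_s>m_l$. Because $\theta$ decreases with $m$, integrating $\partial j/\partial m^2=-\theta$ gives

$$
P-Q\ge\gamma K_s(2y^2-u)\ge0.
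$$

Expression (4) is negative at $(x,y)=(0.34,0.745)$, so $y>0.745$.

Now consider $P-Q-6.93(2y^2-u)$. It increases with $y$. Along $y=y_0$ its $u$ derivative is at most $-D+6.93<0$, and Table II shows that it is negative at $x=0.34$. We conclude that

$$
y>0.745,\qquad m_s>1.053,\qquad\gamma K_s<6.93.\tag{23}
$$

*Step 3: localization.* For $x>0.34$ and $0.745<y\le y_0$, we have $7.83<\beta<7.98$, $\varepsilon>10$ and $C\ge N/(2y_0^2)>39.1$. Consequently,

$$
\frac BC=\frac\beta{23.94y+\varepsilon/y^2}<\frac{7.98}{33.8},\qquad\frac{B^2}C=\frac{\beta^2}{23.94y^2+\varepsilon/y}<2.4,
$$

$$
-\partial_y\ln\frac{B^2}C=\frac{1.4}\beta+\frac1y\left(\frac{71.82}C-1\right)<1.31.
$$

With $\eta=y_0-y\ge0$, these bounds and Eq. (23) give

$$
\frac{B^2}{C-2\gamma K_s}=\frac{B^2}C+\frac{2\gamma K_sB^2}{C(C-2\gamma K_s)}\le W+3.2\eta+0.173\gamma K_s.
$$

Since $d\theta/dj=1/(2p^2)$ and $\partial_yP=2\beta$, we also have $\gamma\kappa(\theta_0-\theta_1)\ge(P_0-P)/(2p_0^2)\ge7.83\eta/p_0^2$. Therefore

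$$
\Sigma\ge G+\left(\frac{7.83}{p_0^2}-3.2\right)\eta+\gamma(\kappa\theta_1-K_l)-0.173\gamma K_s.\tag{24}
$$

The two middle terms are nonnegative, so $G<1.2$. Table II and Eqs. (19) and (20) now give

$$
0.39<x<0.7,\qquad\Delta<0.0671,\qquad E_0<1.19,\qquad p_0^2<1.27.\tag{25}
$$

In this region $p_1^2\ge j(E_1;x)\ge(7.66-12.32u)/9.61$, which implies $E_1>0.8$ and $\theta_1>0.55$.

*Step 4: thermal stiffening against strange-quark softening.* We have $\kappa\theta_1-K_l=\kappa\langle\ell\rangle$, where

$$
\ell(E)=\theta_1-\theta(E;x)+\frac{j(E;x)-j(E_1;x)}{2p_1^2}\ge0.
$$

Write $r_+=\max(r,0)$. Using $\theta(E;m_s)\le\sqrt{2(E-m_s)_+/m_s}$, Eq. (24) becomes

$$
\Sigma\ge G+2.9\eta+\gamma\kappa\langle h\rangle,\qquad h(E)=\ell(E)-0.24\sqrt{(E-m_s)_+}.\tag{26}
$$

This inequality is strict for $T>0$, because $0.173\sqrt{2/m_s}<0.24$.

To bound $\langle h\rangle$, we pair the energies $E_1+t$ and $E_1-t$. Since $\mu\le E_1$, Eq. (10) shows that the lower one has at least as much weight:

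$$
w(E_1-t)\ge w(E_1+t),\qquad0\le t\le E_1.\tag{27}
$$

We also need an elementary inequality. For $t\ge0$, real $\delta$ and $\delta_1>0$,

$$
\sqrt{(t-\delta)_+}+\sqrt{(-t-\delta)_+}\le\frac{3\sqrt3}{16}\frac{t^2}{\delta_1^{3/2}}+\frac{(\delta_1-\delta)_+}{\sqrt{\delta_1}}.\tag{28}
$$

By scaling and monotonicity, it suffices to take $\delta_1=1$ and $\delta\le1$. If $t<-\delta$, the left side is at most $2\sqrt{-\delta}\le1-\delta$. If $t\ge|\delta|$, it equals $\sqrt{t-\delta}\le\frac{\sqrt3}2[(t-\frac23)+(1-\delta)]$, and $t-\frac23\le\frac38t^2$. In the remaining case it vanishes.

Set $\delta=m_s-E_1>-0.14$ and $k=2E_1/p_1^3$. Choose $\delta_1$ with $k\delta_1^{3/2}\ge0.078$, and let $\rho=0.12(\delta_1-\delta)_+/\sqrt{\delta_1}$. For $E>x$,

$$
\frac{d^2\ell}{dE^2}=\frac E{p\,p_1^2}+\frac E{p^3}.
$$

This function is convex, exceeds $1/p_1^2$, and equals $k$ at $E_1$. Both $\ell$ and its first derivative vanish at $E_1$. There are three ranges to consider.

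* For $t\le\min(E_1-x,0.8)$, convexity gives $\ell(E_1+t)+\ell(E_1-t)\ge kt^2$. By Eq. (28), $h(E_1+t)+h(E_1-t)\ge-2\rho$.
* For $E_1-x<t\le0.8$, Eq. (15) gives $h(E_1-t)=\lambda(\theta_1)>0.36$, while $h(E_1+t)>-0.24$. The sum is positive.
* Outside $|E-E_1|\le0.8$, we have $h\ge0$. Below this interval $E<m_s$. Above it, $\ell(E_1+t)\ge0.39t^2>0.24\sqrt{t+0.14}$.

In addition, $h(E_1-t)\ge-0.24\sqrt{(-\delta)_+}\ge-\rho$. Denoting values at $E_1\pm t$ by superscripts, Eq. (27) gives for $t\le0.8$

$$
w^+h^++w^-h^-=w^+(h^++h^-)+(w^--w^+)h^-\ge-\rho(w^++w^-).
$$

Thus $\langle h\rangle\ge-\rho$. At $T=0$ this follows directly from $\mu=E_1$. For $\delta_1\ge0.113$, Eq. (26) now gives

$$
\Sigma\ge G+2.9\eta-3.5(\delta_1-\delta)_+.\tag{29}
$$

*Step 5: conclusion.* From $dj/dE=2p$ we get $E_0-E_1\ge(P_0-P)/(2\gamma\kappa p_0)\ge0.72\eta$. For $x\ge x_1\ge0.39$, Eqs. (20) and (25) give $E_0\le E_0(x_1,\bar\kappa)+0.0003+1.12\Delta$. Hence

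$$
\delta\ge\sqrt2y_0(x_1)-E_0(x_1,\bar\kappa)-0.0003-1.12\Delta-0.7\eta.\tag{30}
$$

We apply Eq. (29) twice, noting that $k$ decreases with $E_1$ and increases with $x$.

First take $x_1=0.39$. Then $k>1.67$, so $\delta_1=0.13$ is allowed, and $\delta\ge0.104-1.12\Delta-0.7\eta$. With Eq. (19) this gives $\Sigma\ge0.78G-0.091$. So $G<0.117$, which implies $x>0.45$ and $\Delta<0.0066$.

Now take $x_1=0.45$. Then $E_0<1.118$ and $k>2.08$, so $\delta_1=0.113$ is allowed, and $\delta\ge0.114-1.12\Delta-0.7\eta$. This gives

$$
\Sigma\ge0.78G+0.45\eta\ge0,
$$

and the first inequality is strict if $T>0$. Therefore $\Sigma\le0$ requires $T=0$, $\eta=0$ and $G=0$. The last condition means $\kappa=\kappa_c$ and $x=x_c$, which proves the Lemma. ∎

*Proof of (i).* Fix $T$ and $\mu$, and lower $\kappa$ continuously to zero. The solutions stay in a compact part of the open quadrant, because $P,Q\le\gamma\kappa\langle E^2\rangle$ keeps $x$ and $y$ away from zero. By the Lemma they are nondegenerate, so their number does not change. At $\kappa=0$ the only solution is the vacuum. The solution is thus unique, and it is the global minimum. Analyticity for $T>0$ follows from the implicit function theorem. ∎

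### D. The first-order transition and the CEP below the threshold

*Proof of (ii).* Let $\kappa>\kappa_c$. Then $G(x_c,\kappa)<0$ and $E_0(x_c,\kappa)<\mu_c<1.11$, where the last bound follows from Eq. (20) with $x_1=0.45$.

Suppose that at $T=0$ the global minimum is unique for every $\mu$. It then moves continuously with $\mu$, starting at the vacuum. It cannot cross the line $\sqrt2y=x$, since Eq. (12) requires $P=Q$ there, whereas Eq. (4) gives $P<Q$. Hence $m_s>m_l$ and $P\ge Q$ along its path.

As $\mu\to\infty$, the bound $\gamma\kappa j(\mu;x)\le P_0(x)$ forces $x\to0$. The minimum therefore passes through $x=x_c$, at some $\mu\le E_0<1.11$. Expression (4) is negative at $(0.49,0.786)$, so at this point $y>0.786$ and $m_s>1.111>\mu$. Thus $Q=K_s=0$, $y=y_0$ and $\Sigma=G<0$. This is impossible at a minimum. Two distinct global minima must therefore coexist at some $\mu$.

Suppose instead that uniqueness held along a sequence $T_n\to0$. The same argument gives minima with $x=x_c$, $y>0.786$ and $\mu\le E_0$. A subsequence converges to the zero-temperature solution just found. Its Hessian would be positive semidefinite by continuity, which is again a contradiction. ∎

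*Proof of (iii).* Equation (22) holds for all $\kappa\le\bar\kappa$, so solutions with $\Sigma\le0$ have $x>0.34$. The gap equations then bound $\langle E^2\rangle$, and hence $T$, $\mu$ and $1/y$. By compactness and the Lemma, all these solutions approach the exceptional point as $\kappa\downarrow\kappa_c$.

At that point $m_l\simeq160$ MeV, $\mu_c\simeq361$ MeV and $m_s\simeq401$ MeV. Nearby, strange quarks and antiquarks are exponentially suppressed, and the Sommerfeld expansion applies to the light quarks. The gap equations determine $y$ and $\mu$ as smooth functions of $(u,\kappa,T^2)$, with

$$
\gamma\kappa\left[j(\mu;x)+\frac{\pi^2T^2\mu}{3\sqrt{\mu^2-u}}\right]=P_0+O(T^4),\qquad\Sigma=G+\gamma\kappa\frac{\pi^2T^2E_0}{3p_0^3}+O(T^4).\tag{31}
$$

Along an isotherm, $d\mu/du$ is a negative multiple of $\Sigma$. The isotherm has a first-order loop when $\min_u\Sigma<0$, and the CEP is given by $\Sigma=\partial_u\Sigma=0$. Since $\partial_u^2G>0$ and $\partial\Sigma/\partial T^2>0$ at the exceptional point, these two equations have exactly one nearby solution $(u,T^2)$. Expanding Eq. (31) with Eq. (15) gives

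$$
T_{\rm CEP}^2=\frac{3\lambda_cp_c^3}{2\pi^2\mu_c}\,\frac{\xi_c-\xi}{1+\xi_c},\qquad\mu_{\rm CEP}=\mu_c-\frac{p_c(2\theta_c-\lambda_c)}4\,\frac{\xi_c-\xi}{1+\xi_c},\tag{32}
$$

up to terms of order $(\xi_c-\xi)^2$. The shift in $u$ drops out at this order because $G=\partial_uG=0$ at the exceptional point. Restoring the unit of 325 MeV yields Eq. (17). ∎

### E. The kinetic gap equation

Out of equilibrium, Eq. (9) is not the only possible prescription. In kinetic theory one inserts $f_{\rm aniso}$ in the scalar density and leaves the factor $m/\sqrt{p^2+m^2}$ undeformed [7]. We show, for spheroidal deformations, that the CEP disappears in this case too.

Integrating $1/(2\pi\sqrt{p^2+m^2})$ over the spheroid $p_T^2+(1+\xi)p_z^2<E^2-m^2$ shows that $\kappa j$ in Eq. (12) is replaced by $m^2S_\xi(\varphi)$, where

$$
S_\xi(\varphi)=\left[1+(1+\xi)\sinh^2\varphi\right]\frac{\arctan(\sqrt\xi\tanh\varphi)}{\sqrt\xi}-\varphi,\qquad\sinh\varphi=\frac{\sqrt{(E^2-m^2)_+}}{m\sqrt{1+\xi}}.\tag{33}
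$$

The derivative of $m^2S_\xi$ with respect to $m^2$ is $-\varphi$. The gap equations still derive from a potential, and Eq. (13) holds with $K_{l,s}=\langle\varphi\rangle$ evaluated at $m_{l,s}$. Furthermore,

$$
\frac{dS_\xi}{d\varphi}=\frac{1+\xi}{\sqrt\xi}\sinh2\varphi\,\arctan(\sqrt\xi\tanh\varphi).
$$

So $S_\xi$ is convex in $\varphi$, and it increases with $\xi$ for $\xi\ge1$.

At $\xi=16$ the slope is 5.91 at $\varphi=0.53$ and 6.10 at $\varphi=0.54$, and $S_{16}(0.53)=1.1783$. Hence $\varphi\le0.334+S_\xi/6$ for all $\xi\ge16$. Since $R\le7.9+2.23u$, we also have $P\le0.88/x+7.9-10.09u$. The gap equations then give

$$
A-\gamma K_l\ge8.33+\frac{0.293}{x^3}-\frac{1.317}{x^2}>4.3,
$$

$$
y^2(C-2\gamma K_s)\ge16.6y^2+\frac{6.34}y+0.97>17.4.
$$

Therefore $\Sigma>4.3-b^2/17.4>0$. These bounds persist when the quark term is scaled down to zero. The continuation argument of Sec. IV C shows that *for $\xi\ge16$ the solution is unique at every $T$ and $\mu$.*

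At $\xi=4$, take $T=0$, $x=0.5$ and $y=y_0$. The light gap equation reads $S_4(\varphi)=P_0/(\gamma u)=1.677$. Since $S_4(0.82)=1.600$ and $S_4(0.85)=1.781$, its root lies between these two arguments. Then $\mu=x(1+5\sinh^2\varphi)^{1/2}<1.19<m_s$, so the strange gap equation holds as well. This solution has $\Sigma=D-\gamma\varphi<0$, so it is distinct from the global minimum, and the gap equations are still multivalued. The anisotropy beyond which the solution is always unique thus lies between 4 and 16.

## V. SUMMARY AND CONCLUSION

We have determined when the anisotropic 2+1 flavor quark-meson model has a first-order chiral transition, to all orders in an arbitrary ellipsoidal deformation. With the prescription of Ref. [6], it has one if and only if $\det(1+\Xi)<1+\xi_c\simeq3.116$. As the threshold is approached, the CEP falls to $T=0$ at $\mu\simeq361$ MeV according to the square-root law (17). Beyond it, the gap equations have a single solution in the whole $(\mu,T)$ plane. This proves the conjecture of Ref. [6] and gives it a sharp form. The delay of chiral restoration seen there at weak anisotropy holds for all $\xi$, $\mu$ and $T>0$.

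These statements concern the mean-field model with the parameters of Sec. II. At such large anisotropy, $T$ and $\mu$ are scales in the distribution (8) rather than equilibrium variables. The value of the threshold depends on how the deformation is introduced: for the kinetic gap equation we have proved that the CEP disappears, but have only bracketed the threshold. It would be useful to sharpen that bracket, and to include the fermionic vacuum term, the Polyakov loop and mesonic fluctuations.
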